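\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}^2}

\begin{document}

\title{Exceptional spheres and rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when $k$ lantern substitutions turn a Lefschetz fibration into one whose
$k$ times blowup is diffeomorphic to the original. This happens if and only if each of
the $(-4)$-spheres being blown down meets an exceptional sphere once.
The criterion comes from a minimal model program for symplectic rational blowdowns along
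arbitrary Wahl chains. The program decides the same question for all such blowdowns,
finds their minimal models, and shows that they never lower the Kodaira dimension.
\end{abstract}

\section{Introduction}

A relation in a mapping class group can be used to rewrite the monodromy of a Lefschetz
fibration, and one would like to know when the rewriting gives an essentially new
$4$-manifold. Endo and Gurtas \cite{EG} identified the lantern substitution with the
rational blowdown \cite{FS} along a $(-4)$-sphere. Their main theorem (\cite{EG},
Theorem 4.1) compares two fibrations related by $k$ such substitutions. Once both have been
fiber summed with a suitable third fibration, the $k$ times blowup of the new manifold
is an exotic copy of the old one. They expected the fiber sum to be unnecessary in some
generality, while noting that a rational blowdown can be an ordinary blowdown.

By a lemma of Gompf \cite{gompf1}, the latter occurs if the $(-4)$-sphere meets an
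exceptional sphere once, and Baykur and Hayano \cite{BH} realized this situation by lantern
substitutions. Dorfmeister decided when the blowdown along one symplectic $(-4)$-sphere is
minimal \cite{D1}, and proved that it does not lower the Kodaira dimension \cite{D2}.
For longer chains, Suvaina \cite{suvaina} proved minimality for blowdowns coming from
orbifold surfaces with ample canonical class. Park and Shin \cite{PS} asked whether a
rational blowdown can lower the Kodaira dimension, and showed that it cannot turn a
non-rational manifold into a rational one.

In this paper we remove the fiber sum from the theorem of Endo and Gurtas and show that
Gompf's situation is the only exception, for any number of substitutions and with no
assumption on $b_2^+$, minimality or $\pi_1$ (Theorem \ref{lantern}).
We deduce this from a theorem on arbitrary sequences of symplectic rational blowdowns along
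Wahl chains (Theorem \ref{general}). It decides when the result is an ordinary blowdown,
and it answers the question of Park and Shin in the negative.
The method is to modify the chains by flips until the blowdown is ruled or minimal
(Theorem \ref{mmp}). The flips themselves are those of Koll\'ar and Mori \cite{KM92}, in the
form given by Hacking, Tevelev and Urz\'ua \cite{HTU}, who run this program for algebraic
degenerations. They have been used to compare symplectic fillings and rational balls in
\cite{CPS} and \cite{EU}. Our contribution is to run the program on an arbitrary closed
symplectic $4$-manifold and to identify its outcome by a monotone smooth invariant.

Section 2 collects known results and defines this invariant. We construct the flips in
Section 3, study the end of the program in Section 4, and prove the main theorems in
Section 5. Section 6 contains examples, and Section 7 discusses other substitutions,
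including some which our method does not reach.

\section{Symplectic manifolds and Wahl chains}

The symbol $\cong$ stands for an orientation-preserving diffeomorphism. We use one letter for
a surface and its class in real cohomology, and call a real class {\it integral} if it has an
integral lift. A $4$-manifold is {\it ruled} if it is diffeomorphic to $\CP$ or to an
$S^2$-bundle over a surface, blown up zero or more times. Spheres are embedded unless we say
otherwise.

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with canonical class $K$, and
$J$ a compatible almost complex structure. A class is {\it $J$-effective} if it is a
non-negative real combination of closed $J$-holomorphic curves. We use the following results.

\smallskip
(A) $X$ is ruled if and only if it contains a symplectic sphere of non-negative square. It is
ruled if $K\cdot\omega<0$. Symplectic blowups and blowdowns do not affect whether $X$ is ruled
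(\cite{mcduff}, \cite{liu}, \cite{li1}).

(B) Suppose that $X$ is not ruled. Then it has a minimal model $X_{\min}$, unique up to
diffeomorphism. The classes of smooth $(-1)$-spheres are $\pm E_1,\ldots,\pm E_m$, where the
$E_i$ are pairwise orthogonal and $K\cdot E_i=-1$. Each $E_i$ is represented by a symplectic
sphere, and hence by a stable $J$-holomorphic curve of genus $0$. We identify
$H^2(X_{\min};\mathbb{R})$ with the orthogonal complement of the $E_i$. The canonical class
$K_0=K-\sum E_i$ of $X_{\min}$ satisfies $K_0^2\geq 0$ and $K_0\cdot\omega\geq 0$
(\cite{taubes2}, \cite{liu}, \cite{li1}, and \cite{LL}, Section 3).

(C) Suppose that $b_2^+(X)>1$. Then $X$ has Seiberg-Witten simple type, $K$ is a $J$-effective
basic class, and $|c\cdot\omega|\leq K\cdot\omega$ for every basic class $c$
(\cite{taubes1}, \cite{taubes2}). The basic classes of $X$ are the classes
$c\pm E_1\pm\cdots\pm E_m$, where $c$ is a basic class of $X_{\min}$ (cf. \cite{GS},
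Section 2.4).

(D) Suppose that $b_2^+(X)=1$. Then each rational class in the {\it forward cone}
$\{A\mid A^2>0,\ A\cdot\omega>0\}$ is $J$-effective. If $X$ is minimal, $\pm K$ depends only
on the oriented smooth manifold (\cite{LL}, Theorem 2.9, Lemma 3.3 and Theorem 1).

(E) Every extremal ray of the closed cone of $J$-effective classes on which $K$ is negative is
spanned by a $J$-holomorphic sphere. This sphere is a $(-1)$-sphere, a fiber of an $S^2$-bundle
structure on $X$, or a line in $X\cong\CP$ (\cite{zhang}, Theorem 1.1).

\begin{defn}
If $X$ is not ruled, let $\Pi(X)\subset H^2(X_{\min};\mathbb{R})$ be the convex hull of the
basic classes of $X_{\min}$ when $b_2^+>1$, and the segment $[-K_0,K_0]$ when $b_2^+=1$.
We denote by $\nu(X)$ the number of integral points of $\Pi(X)$ and put
\[
\mu(X):=(K_0^2,\ \nu(X)).
\]
These pairs are ordered lexicographically. If $X$ is ruled, we put $\mu(X):=-\infty$.
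\end{defn}

By (B)--(D), $\mu$ is an invariant of the oriented smooth manifold and is unchanged by blowups.
Moreover $K_0\in\Pi(X)$ and
\begin{equation}\label{bound}
|c\cdot\omega|\leq K_0\cdot\omega\qquad (c\in\Pi(X)).
\end{equation}
Applying (\ref{bound}) to all forms near $\omega$, we see that $\nu(X)=1$ exactly when $K_0=0$.
The Kodaira dimension $\kappa(X)$ is $-\infty$, $0$, $1$ or $2$ according as $X$ is ruled,
$K_0=0$, $K_0\neq 0=K_0^2$, or $K_0^2>0$ \cite{li2}. Thus $\kappa$ is a non-decreasing function
of $\mu$.

A {\it configuration} is a finite union of connected embedded symplectic surfaces which meet
transversely and positively, without triple points. After a small isotopy, which we do not
record, its intersections are $\omega$-orthogonal and it is holomorphic for some compatible $J$.
Such a $J$ is called {\it adapted}. Finitely many further irreducible $J$-curves can be replaced
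by homologous embedded symplectic surfaces so that the whole is again a configuration.
Embedded spheres remain spheres in this process (\cite{LU}, Section 3, and \cite{MO}).

The next lemma is a standard form of inflation (cf. \cite{LU}, \cite{MO}).

\begin{lem}\label{inflate}
Let $G=\bigcup G_i$ be a configuration and $D=\sum d_iG_i$, where $d_i\geq 0$ and
$D\cdot G_i\geq 0$ for all $i$. For each $t\geq 0$ the form $\omega$ can be deformed to a
symplectic form of class $\omega+tD$ for which $G$ is a configuration.
\end{lem}

\noindent
{\it Proof}. Take a thin disk bundle around $G_i$ in which the other components are fibers.
If $u\geq 0$ and $u|G_i^2|<\omega\cdot G_i$, adding $u$ times a suitable Thom form deforms
$\omega$ to a symplectic form of class $\omega+uG_i$, and $G$ remains symplectic with
orthogonal intersections. Choose $\varepsilon>0$ with
$\varepsilon d_i|G_i^2|<\omega\cdot G_i$ for all $i$, and inflate along $G_1,G_2,\ldots$ in
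turn by the amounts $\varepsilon d_i$. This is possible because the area of $G_i$ does not
decrease before its turn. In the resulting class $\omega+\varepsilon D$ no component has smaller
area than at first. We can therefore repeat the process with the same or any smaller
$\varepsilon$. $\square$

\medskip

A {\it Wahl chain} is a linear configuration of spheres $C_1,\ldots,C_r$ with $C_j^2=-b_j\leq -2$
such that the negative continued fraction $[b_1,\ldots,b_r]$ equals $p^2/(pq-1)$ for coprime
integers $0<q<p$. It is the resolution graph of the {\it Wahl singularity}
$\frac{1}{p^2}(1,pq-1)$. The Milnor fiber of a $\mathbb{Q}$-Gorenstein smoothing of this
singularity is a rational ball $B_{p,q}$. The rational blowdown replaces a neighborhood of the
chain by $B_{p,q}$, and its diffeomorphism type does not depend on the gluing
(\cite{FS}, \cite{park}).

\begin{defn}
A {\it pair} $(X,\Gamma)$ is a closed connected symplectic $4$-manifold with a disjoint union
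$\Gamma$ of Wahl chains, which may be empty. We write $|\Gamma|$ for the number of spheres in
$\Gamma$, and $X_\Gamma$ for the rational blowdown along all of its chains.
\end{defn}

Let $Z$ be the complement of a neighborhood of $\Gamma$. By Symington \cite{symington},
$X_\Gamma$ has a symplectic form $\omega'$ which agrees with $\omega$ on $Z$. Restriction to $Z$
identifies $H^2(X_\Gamma;\mathbb{R})$ isometrically with
$\Gamma^\perp\subset H^2(X;\mathbb{R})$. An integral class of $X$ in $\Gamma^\perp$ comes from
$H^2(Z,\partial Z;\mathbb{Z})$, so it is also integral on $X_\Gamma$.

Let $\Delta=\sum a_jC_j$ be the combination of the spheres of $\Gamma$ determined by
$(K+\Delta)\cdot C_j=0$ for all $j$. The numbers $-a_j$ are the discrepancies of the Wahl
singularities. Thus $0<a_j<1$, and the two ends of each chain have coefficients $1-q/p$ and
$q/p$. The canonical class $K'$ of $X_\Gamma$ and the form $\omega'$ satisfy
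\begin{equation}\label{canonical}
K'=K+\Delta,\qquad K\cdot\Delta=K'^2-K^2=|\Gamma|,\qquad
A\cdot\omega'=A\cdot\omega\quad(A\in\Gamma^\perp).
\end{equation}
Here the middle formula follows from $K^2=2\chi+3\sigma$. We also need the gluing formula.

\smallskip
(F) Suppose that $b_2^+(X)>1$ and $\Gamma$ is one chain. If spin$^c$ structures on $X$ and
$X_\Gamma$ agree on $Z$ and both have moduli spaces of dimension zero, then their Seiberg-Witten
invariants agree up to sign (\cite{FS}, \cite{park}, and \cite{mich}, Theorem 1).

\section{Flips via exceptional spheres}

Let $(X,\Gamma)$ be a pair.

\begin{defn}
A {\it negative sphere} of $(X,\Gamma)$ is a symplectic sphere $e$ such that $\Gamma\cup e$ is a
configuration and $(K+\Delta)\cdot e<0$. It is {\it contractible} if the intersection matrix of
$\Gamma\cup e$ is negative definite.
\end{defn}

A contractible negative sphere has $e^2<0$ and $K\cdot e<0$. The adjunction formula then gives
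$e^2=-1$, and so $\Delta\cdot e<1$. We first check that it has the shape familiar from
algebraic geometry (cf. \cite{HTU}, Section 2).

\begin{lem}\label{shape}
A contractible negative sphere $e$ meets $\Gamma$ in at most two points. If there are two, they
lie on end spheres of two different chains.
\end{lem}

\noindent
{\it Proof}. For a chain $C_1,\ldots,C_r$ we put $\delta_j:=1-a_j$ and
$\delta_0=\delta_{r+1}:=1$. Then
\[
b_j\delta_j=\delta_{j-1}+\delta_{j+1},\qquad \delta_1+\delta_r=1,
\]
and the sequence $(\delta_j)$ is convex. Suppose that the chain begins with exactly $s$
spheres of square $-2$, where $0\leq s<r$. Then $a_j=ja_1=j\delta_r$ for $j\leq s+1$.
If $\delta_{s+1}>\delta_r$, we would have
$\delta_{s+2}\geq 3\delta_{s+1}-\delta_s=2\delta_{s+1}-\delta_r>\delta_{s+1}$, and convexity
would give $\delta_r\geq\delta_{s+1}$. Hence $\delta_{s+1}\leq\delta_r$, that is,
\begin{equation}\label{end}
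a_1=\delta_r\geq\frac{1}{s+2}.
\end{equation}
By convexity $\delta_j\leq\delta_r$ for $s<j\leq r$. Arguing also from the other end, we obtain
\begin{equation}\label{middle}
\delta_j\leq\min(\delta_1,\delta_r)\leq\frac12
\end{equation}
unless $C_j$ belongs to a string of $(-2)$-spheres at an end of the chain.

Suppose that $e$ meets $\Gamma$ in at least two points. Since $\Delta\cdot e<1$, all but at most
one of them lie on spheres with coefficient less than $1/2$, and these are $(-2)$-spheres by
(\ref{middle}). Two points on $(-2)$-spheres $C,C'$, equal or not, would give
$(2e+C+C')^2\geq 0$. So there are exactly two points, one on a $(-2)$-sphere $C_i$ with
$a_i<1/2$, and one on a sphere $C'_j$ with $b'_j\geq 3$.

Reversing the chain of $C_i$ if necessary, we have $i\leq s$. If $1<i<s$, then
$(2e+C_{i-1}+2C_i+C_{i+1})^2=0$. If $i=s\geq 2$, then $a_i\geq 1/2$ by (\ref{end}).
Hence $i=1$. The inequality $\Delta\cdot e<1$ now reads $\delta'_j>a_1=\delta_r$, so
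(\ref{middle}) shows that $C'_j$ lies in another chain $C'_1,\ldots,C'_{r'}$. Since
\[
(C'_j+(s+1)e+sC_1+(s-1)C_2+\cdots+C_s)^2=s+1-b'_j
\]
is negative, we have $b'_j\geq s+2$, and $b'_j\delta'_j>1$ by (\ref{end}). If $1<j<r'$, however,
(\ref{middle}) and convexity would give
$b'_j\delta'_j=\delta'_{j-1}+\delta'_{j+1}\leq\delta'_1+\delta'_{r'}=1$.
Thus $C'_j$ is an end sphere. $\square$

\medskip

We next recall the local theory (\cite{KM92}, \cite{HTU}; the form below is \cite{urzua},
Propositions 2.7 and 2.8). A smooth point counts as a trivial cyclic quotient singularity and as
a trivial Wahl singularity. Let $V^-\rightarrow V$ be a partial resolution of a cyclic quotient
singularity whose exceptional set is a smooth rational curve $C^-$. Suppose that
$K_{V^-}\cdot C^-<0$ and that the singular points of $V^-$ are one or two Wahl singularities.
Take a $\mathbb{Q}$-Gorenstein smoothing $\mathcal{V}^-$ of $V^-$; it exists because there are
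no local-to-global obstructions on such a germ. It blows down to a smoothing $\mathcal{V}$ of
$V$, and one of the following holds.

\smallskip
(i) $V$ is a Wahl singularity, $\mathcal{V}$ is $\mathbb{Q}$-Gorenstein, and
$\mathcal{V}^-\rightarrow\mathcal{V}$ contracts one $(-1)$-curve in a general fiber.

(ii) The map $\mathcal{V}^-\rightarrow\mathcal{V}$ contracts only $C^-$. There is a partial
resolution $V^+\rightarrow V$ with only Wahl singularities and a single exceptional curve $C^+$,
which satisfies $K_{V^+}\cdot C^+>0$. A $\mathbb{Q}$-Gorenstein smoothing $\mathcal{V}^+$ of
$V^+$ blows down to $\mathcal{V}$, and this map contracts only $C^+$.

\smallskip
In case (ii) the minimal resolution of $V^+$ is obtained from that of $V$ by blowing up nodes of
the exceptional divisor (\cite{KSB}, Lemma 3.14).

\begin{prop}\label{move}
A contractible negative sphere of $(X,\Gamma)$ gives rise to a pair $(X^+,\Gamma^+)$, where $X^+$
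is obtained from $X$ by symplectic blowdowns and blowups, such that either
\[
X_\Gamma\cong X^+_{\Gamma^+}\#\CPb\quad\text{(a contraction)}\qquad\text{or}\qquad
X_\Gamma\cong X^+_{\Gamma^+}\quad\text{(a flip)}.
\]
There is no infinite sequence of these moves.
\end{prop}

\noindent
{\it Proof}. If the sphere $e$ is disjoint from $\Gamma$, we blow it down, which is a contraction.
Otherwise let $G$ be the component of $\Gamma\cup e$ containing $e$. By Lemma \ref{shape},
blowing down $e$ turns $G$ into a negative definite linear chain. We go on blowing down
$(-1)$-spheres in it until we reach the minimal resolution graph $G_0$ of a cyclic quotient
singularity $V$. Each sphere blown down meets at most two others, once each, so we have a
symplectic configuration at every stage.

Reversing these blowdowns holomorphically over $V$, we identify a neighborhood $P$ of $G$ with a
resolution of $V$. Contracting the Wahl chains in this resolution gives a surface $V^-$ as above.
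Its curve $C^-$ is the image of $e$, and $K_{V^-}\cdot C^-=(K+\Delta)\cdot e<0$. A general fiber
of $\mathcal{V}^-$ is the rational blowdown of $P$ along $\Gamma\cap G$.

In case (i) we stop at $G_0$ and replace $\Gamma\cap G$ by the Wahl chain $G_0$. In case (ii) we
perform symplectically the blowups at nodes of $G_0$ which produce the minimal resolution of
$V^+$, and replace $\Gamma\cap G$ by the Wahl chains over the singular points of $V^+$.
This defines $(X^+,\Gamma^+)$. The manifold $X^+_{\Gamma^+}$ is obtained from $X_\Gamma$ by
exchanging a general fiber of $\mathcal{V}^-$ for one of $\mathcal{V}$ in case (i), and of
$\mathcal{V}^+$ in case (ii). Near the boundary all these families coincide and are smoothly
trivial, with fiber a collar of the link of $V$. The maps between general fibers in (i) and (ii)
therefore extend by the identity over the rest of $X_\Gamma$, which gives the two formulas.

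For termination we use a surface version of Shokurov's difficulty. Let $d(\Gamma)$ be the number
of divisors with negative discrepancy over the Wahl singularities of $\Gamma$. It is finite
(\cite{KM98}, Proposition 2.36). In case (ii) the signs of $K_{V^\pm}\cdot C^\pm$ show that
$K_{V^-}$ and $K_{V^+}$ differ from the pullback of $K_V$ by $\alpha C^-$ and $-\beta C^+$,
with $\alpha,\beta>0$. Hence the discrepancies of any divisor $T$ over $V$ satisfy
\[
a(T,V^-)\leq a(T,V)\leq a(T,V^+),
\]
and $a(C^+,V^-)\leq-\beta<0=a(C^+,V^+)$. So a flip lowers $d(\Gamma)$ and preserves
$b_2(X_\Gamma)$, whereas a contraction lowers $b_2(X_\Gamma)$. The pair
$(b_2(X_\Gamma),d(\Gamma))$ decreases lexicographically at every move. $\square$

\section{Minimal models}

We call a pair {\it final} if it has no contractible negative sphere. By Proposition \ref{move},
every pair can be taken to a final one. We now study pairs at which the moves stop.

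\begin{lem}\label{cone}
Let $J$ be adapted to $\Gamma$. If $K+\Delta$ is negative on some $J$-effective class, then
$(X,\Gamma)$ has a negative sphere of one of the three kinds listed in {\rm (E)}.
\end{lem}

\noindent
{\it Proof}. All forms near $\omega$ tame $J$, so the closed cone of $J$-effective classes
contains no line. It therefore has an extremal ray $R$ on which $K+\Delta$ is negative.
For each sphere $C_j$ of $\Gamma$, the cone is the sum of the ray through $C_j$ and a closed cone
on which $C_j$ is non-negative. Since $R$ is extremal and is not spanned by $C_j$, we have
$C_j\cdot R\geq 0$. Hence $K\cdot R<0$. We perturb the sphere given by (E) so that it forms a
configuration with $\Gamma$. $\square$

\begin{lem}\label{ruled}
If $(X,\Gamma)$ has a negative sphere $e$ which is not contractible, then both $X$ and $X_\Gamma$
are ruled.
\end{lem}

\noindent
{\it Proof}. Let $D=e+\sum d_jC_j$ be the orthogonal projection of $e$ to $\Gamma^\perp$.
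The inverse of the intersection matrix of $\Gamma$ has non-positive entries, so $d_j\geq 0$.
As $e$ is not contractible, $D\cdot e=D^2\geq 0$. Also
$K\cdot D=(K+\Delta)\cdot D=(K+\Delta)\cdot e<0$. Lemma \ref{inflate} gives forms $\omega_t$ of
class $\omega+tD$ for which $\Gamma$ is symplectic. For large $t$, both $K\cdot\omega_t$ and
$K'\cdot\omega'_t=(K+\Delta)\cdot\omega_t$ are negative, and (A) applies. $\square$

\begin{lem}\label{minimal}
If $(X,\Gamma)$ has no negative sphere, then $X_\Gamma$ is minimal and not ruled.
\end{lem}

\noindent
{\it Proof}. Fix an adapted $J$. By Lemma \ref{cone}, $K'=K+\Delta$ is non-negative on
$J$-effective classes. If $b_2^+>1$, then $X_\Gamma$ is not ruled. If $b_2^+=1$, then $K'$ is
non-negative on the forward cone by (D), and so lies in its closure. A symplectic sphere $\Phi$
in $X_\Gamma$ with $\Phi^2\geq 0$ would also lie in this closure, by (\ref{canonical}).
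Then $K'\cdot\Phi\geq 0$, contrary to the adjunction formula. So $X_\Gamma$ is not ruled in this
case either.

Suppose that $X_\Gamma$ has an exceptional class $E'$, with $K'\cdot E'=-1$. If $b_2^+>1$, we put
$D:=K'$. If $b_2^+=1$, we put $D:=K'+\varepsilon\omega_0$, where $\omega_0$ is a rational class
so close to $\omega$ that it contains a form taming $J$, and $\varepsilon>0$ is a small rational
number. In both cases $D\cdot E'<0$, the class $D$ is non-negative on all $J$-curves, and $D$ is
$J$-effective by (C) or (D). We replace its components outside $\Gamma$ by surfaces which form a
configuration with $\Gamma$, and apply Lemma \ref{inflate}. This gives symplectic forms
$\omega'_t$ on $X_\Gamma$ with canonical class $K'$ and
$E'\cdot\omega'_t=E'\cdot(\omega+tD)$. The last number is negative for large $t$. But by (B) the
class $E'$ is represented by an $\omega'_t$-symplectic sphere, which is a contradiction.
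$\square$

\medskip

When $X$ is not ruled, we write $\bar{C}:=C+\sum_i(C\cdot E_i)E_i$ for the orthogonal projection
of a class $C$ to $H^2(X_{\min};\mathbb{R})$.

\begin{lem}\label{sphere}
Suppose that $X$ is not ruled, and let $C$ be a symplectic sphere with $C^2\leq-2$. Then
$K_0\cdot C\geq 0$. If $K_0\cdot C=0$, then either

{\rm (a)} $c\cdot C=0$ for all $c\in\Pi(X)$, or

{\rm (b)} $\bar{C}$ is represented by a smooth $(-2)$-sphere and $\bar{C}\cdot\omega>0$.
\end{lem}

\noindent
{\it Proof}. Choose $J$ generic among the structures adapted to $C$. Every simple
$J$-holomorphic sphere $B\neq C$, embedded or not, then has $K\cdot B<0$. If $B^2\geq 0$,
inflation along $B$ and (A) would show that $X$ is ruled. So $B$ is an embedded $(-1)$-sphere by
the adjunction inequality, and its class is one of the $E_i$.

Represent each $E_i$ by a stable $J$-curve of genus $0$. If $C$ occurs in one of these curves,
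then $C$ lies in the span of the $E_i$. In that case $K_0\cdot C=0$ and (a) holds.
Otherwise $K\cdot E_i=-1$ shows that each of the curves is a single $(-1)$-sphere. We may then
assume that $C$ and the disjoint spheres $E_i$ form a configuration. In particular
$n_i:=C\cdot E_i\geq 0$ and $\bar{C}\cdot\omega>0$. We have $\bar{C}\cdot E_i=0$ and
$\bar{C}\cdot C=\bar{C}^2$, and the adjunction formula for $C$ gives
\[
K_0\cdot C+\bar{C}^2=-2+\sum n_i(n_i-1).
\]

If $\bar{C}^2\geq 0$, we apply Lemma \ref{inflate} with $D=\bar{C}$ and let
$t\rightarrow\infty$ in (\ref{bound}). This gives $|c\cdot C|\leq K_0\cdot C$ for all
$c\in\Pi(X)$, which proves the lemma in this case.
If $\bar{C}^2<0$ and $K_0\cdot C\leq 0$, then every $n_i$ is $0$ or $1$. Smoothing the
intersections of $C$ with the $E_i$, we represent $\bar{C}$ by a sphere of square
$-2-K_0\cdot C$. This square is not $-1$, by (B), since $\bar{C}$ is orthogonal to all the $E_i$.
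Hence $K_0\cdot C=0$ and (b) holds. $\square$

\begin{prop}\label{increase}
If $(X,\Gamma)$ has no negative sphere and $\Gamma\neq\emptyset$, then $\mu(X_\Gamma)>\mu(X)$.
\end{prop}

\noindent
{\it Proof}. By Lemma \ref{minimal}, $X_\Gamma$ is minimal and not ruled, so we may assume that
$X$ is not ruled. Lemma \ref{cone} and (B) give $(K+\Delta)\cdot E_i\geq 0$, that is,
$\Delta\cdot E_i\geq 1$. It follows from (\ref{canonical}) and Lemma \ref{sphere} that
\[
K'^2-K_0^2=K\cdot\Delta-m=\sum_j a_j\,K_0\cdot C_j+\sum_i(\Delta\cdot E_i-1)\geq 0.
\]
If the inequality is strict, we are done. So we assume that $K_0\cdot C_j=0$ and
$\Delta\cdot E_i=1$ for all $i,j$, and prove that $\nu(X_\Gamma)>\nu(X)$. We put
\[
N:=\Delta+\sum E_i=\sum a_j\bar{C}_j .
\]
Then $K'=K_0+N$ and $N\cdot\omega>0$. The class $N$ is orthogonal to all $E_i$ and all $C_j$.
Thus $N\cdot\bar{C}_j=0$, $N^2=0$ and $K_0\cdot N=0$.

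It suffices to show that $\Pi(X)\subset\Pi(X_\Gamma)\subset\Gamma^\perp$. Indeed, the integral
points of $\Pi(X)$ are then integral points of $\Pi(X_\Gamma)$. The latter has the further
integral point $K'$, which is not in $\Pi(X)$ by (\ref{bound}), since
$K'\cdot\omega>K_0\cdot\omega$.

If $b_2^+=1$, the classes $K_0$ and $N\neq 0$ are orthogonal and lie in the closed forward cone.
Hence $K_0=\lambda N$ with $\lambda\geq 0$, and $K'=(1+\lambda)N$. The inclusion follows.

Suppose that $b_2^+>1$, and let $\mathcal{B}$ be the finite set of basic classes of $X_{\min}$.
We claim that $\mathcal{B}\subset\Gamma^\perp$. If $C_j$ satisfies (a) of Lemma \ref{sphere}, it
is orthogonal to $\mathcal{B}$. For every other $j$, the reflection
$x\mapsto x+(x\cdot\bar{C}_j)\bar{C}_j$ in the $(-2)$-sphere $\bar{C}_j$ is induced by a
diffeomorphism of $X$. It fixes the $E_i$ and $N$, and so permutes $\mathcal{B}$. Take an orbit
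in $\mathcal{B}$ of the group generated by these reflections, and let $c_+$ and $c_-$ maximize
and minimize the pairing with $\omega$ on it. Since $\bar{C}_j\cdot\omega>0$ for the reflecting
classes, we have $c_+\cdot\bar{C}_j\leq 0\leq c_-\cdot\bar{C}_j$ for all $j$. On the other hand
$c_+\cdot N=c_-\cdot N$, and all $a_j$ are positive. Hence $c_+\cdot\bar{C}_j=0$ for all $j$.
The orbit is thus a single point of $\Gamma^\perp$, and the claim is proved.

Let $c\in\mathcal{B}$, and take a spin$^c$ structure on $X$ with non-zero invariant and first
Chern class $c+\sum E_i$. It differs from the conjugate canonical spin$^c$ structure, whose first
Chern class is $K$, by an integral class $A$ with $2A=c-K_0\in\Gamma^\perp$. We lift $A$ to
$H^2(Z,\partial Z;\mathbb{Z})$ and twist the conjugate canonical structure of $X_\Gamma$ by it.
The result agrees with the given structure on $Z$ and has first Chern class $K'+2A=c+N$.
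The square of the first Chern class and $2\chi+3\sigma$ both grow by the length of each chain
which is blown down, so the moduli spaces keep dimension zero. Applying (F) to one chain at a
time, we see that $c+N$ is a basic class of $X_\Gamma$. So is $c-N=-(-c+N)$, because
$-c\in\mathcal{B}$. Their midpoint $c$ lies in $\Pi(X_\Gamma)$, as required. $\square$

\begin{thm}\label{mmp}
Let $(X,\Gamma)$ be a pair and $(Y,\Theta)$ any final pair obtained from it by moves. Exactly one
of the following holds.

{\rm I.} $(Y,\Theta)$ has a negative sphere. Then $X$ and $X_\Gamma$ are ruled.

{\rm II.} $(Y,\Theta)$ has no negative sphere and $\Theta=\emptyset$. Then neither $X$ nor
$X_\Gamma$ is ruled, and $Y$ is the minimal model of both.

{\rm III.} $(Y,\Theta)$ has no negative sphere and $\Theta\neq\emptyset$. Then $X_\Gamma$ is not
ruled, its minimal model is $Y_\Theta$, and $\mu(X_\Gamma)>\mu(X)$.
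\end{thm}

\noindent
{\it Proof}. By Proposition \ref{move}, $Y$ is related to $X$ by symplectic blowups and
blowdowns, and $X_\Gamma\cong Y_\Theta\#\ell\,\CPb$, where $\ell$ is the number of contractions.
The assertions now follow from (A), (B), Lemmas \ref{ruled} and \ref{minimal}, and Proposition
\ref{increase}. $\square$

\medskip

We call I, II or III the {\it type} of $(X,\Gamma)$. It can be read from $\mu(X)$ and
$\mu(X_\Gamma)$, so it does not depend on the choice of moves. In types II and III the manifold
$X_\Gamma$ is minimal if and only if all the moves are flips.

\section{Smooth structures}

Let $X_0,\ldots,X_r$ be closed $4$-manifolds such that $X_i\cong(X_{i-1})_{\Gamma_i}$ for a pair
$(X_{i-1},\Gamma_i)$ with $\Gamma_i\neq\emptyset$ $(i=1,\ldots,r;\ r\geq 1)$. The symplectic form
may be chosen afresh at each step. We put $k:=\sum|\Gamma_i|$.

\begin{thm}\label{general}
We have $\mu(X_r)\geq\mu(X_0)$, and in particular $\kappa(X_r)\geq\kappa(X_0)$. The manifold
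$X_r\# k\CPb$ is diffeomorphic to $X_0$ if and only if $X_0\not\cong S^2\times S^2$ and none of
the pairs $(X_{i-1},\Gamma_i)$ is of type {\rm III}.
\end{thm}

\noindent
{\it Proof}. By Theorem \ref{mmp}, $\mu(X_i)\geq\mu(X_{i-1})$, with strict inequality exactly in
type III. If $X_0\cong X_r\# k\CPb$, then $\mu(X_0)=\mu(X_r)$ and $X_0$ has an odd intersection
form. This proves the inequality and the necessity of the condition.

Suppose that the condition holds. The manifolds $X_0$ and $X_r\# k\CPb$ have the same Betti
numbers. If $X_0$ is not ruled, all the pairs are of type II. The two manifolds then have the
same minimal model, so they are diffeomorphic. If $X_0$ is ruled, all the pairs are of type I
and both manifolds are ruled. A ruled manifold with even form is the product of $S^2$ with a
surface, and it contains no sphere of negative square unless it is $S^2\times S^2$. Hence both
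forms are odd. Ruled manifolds with odd forms are classified by $b_1$ and $b_2$, which completes
the proof. $\square$

\medskip

We turn to Lefschetz fibrations. For a positive relator $\varrho$ in the mapping class group of
a closed surface of genus $g\geq 2$, let $M_\varrho\rightarrow S^2$ be the associated fibration.
A {\it lantern substitution} replaces a subword $d_1d_2d_3d_4$, formed by the boundary curves of
a four-holed sphere, by the three interior curves of the lantern relation. It is the rational
blowdown along the $(-4)$-sphere $S$ made of the four-holed sphere and the four thimbles
(\cite{EG}, Theorem 3.1).

Since the $d_i$ are disjoint, we may put their critical points in one fiber, and $S$ becomes a
component of that fiber. By \cite{gompf2} there is a symplectic form for which all components
of all fibers are symplectic, so $(M_\varrho,S)$ is a pair (cf. \cite{GM}). We also note that
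\begin{equation}\label{negative}
K^2<0\quad\text{if $M_\varrho$ is ruled.}
\end{equation}
Otherwise $-K$ would lie in the closed forward cone, because it is positive on the sphere in
(A). This is impossible, since a fiber $F$ lies in that cone and $K\cdot F=2g-2>0$.

Let $\varrho=\varrho_0,\varrho_1,\ldots,\varrho_k=\varrho'$ $(k\geq 1)$ be positive relators,
each obtained from the previous one by elementary transformations, simultaneous conjugations and
one lantern substitution. We denote by $S_i\subset M_{\varrho_{i-1}}$ the $(-4)$-sphere of the
$i$-th substitution.

\begin{thm}\label{lantern}
The following conditions are equivalent.

{\rm (1)} $M_\varrho$ is diffeomorphic to $M_{\varrho'}\# k\CPb$.

{\rm (2)} For every $i$, some smooth $(-1)$-sphere in $M_{\varrho_{i-1}}$ meets $S_i$
transversely in exactly one point.

\noindent
If $M_{\varrho'}$ is simply connected and $M_\varrho$ is not spin, the two manifolds in
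{\rm (1)} are homeomorphic. If moreover $M_\varrho$ is not rational, neither of them is a
connected sum of copies of $\CP$ and $\CPb$.
\end{thm}

\noindent
{\it Proof}. Under (2), Gompf's lemma (\cite{gompf1}, Lemma 5.1; see \cite{D2}, Section 3.2)
gives $M_{\varrho_{i-1}}\cong M_{\varrho_i}\#\CPb$ for each $i$. This implies (1).

Assume (1), fix $i$, and put $(M,S):=(M_{\varrho_{i-1}},S_i)$. This pair is not of type III, by
Theorem \ref{general}. Here $\Delta=S/2$. A $(-1)$-sphere $e$ which forms a configuration with
$S$ is therefore negative exactly when $e\cdot S\leq 1$, and in that case it is contractible.
We blow down such spheres with $e\cdot S=0$ as long as possible and obtain a pair $(Y,S)$. Then
$M\cong Y\#\ell\,\CPb$, where the sums are taken away from $S$. If $(Y,S)$ has a contractible
negative sphere, it meets $S$ once. After a smooth isotopy off the summing balls, it gives the
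required sphere in $M$.

Otherwise $(Y,S)$ is final, and it must have a negative sphere. By Lemma \ref{cone} it has one of
a kind listed in (E). This is not a $(-1)$-sphere, and $Y\not\cong\CP$, so it is a fiber $f$ of
an $S^2$-bundle structure on $Y$. Put $d:=S\cdot f\geq 0$. Since $b_2(Y)=2$ and $S^2\neq 0$, we
have $d>0$. The base is thus a sphere, and $K_Y^2=8$. The Gram determinant of $K_Y,S,f$ is
\[
\det\begin{pmatrix}8&2&-2\\ 2&-4&d\\ -2&d&0\end{pmatrix}=-8(d-1)(d+2).
\]
It must vanish, so $d=1$. By (\ref{negative}) we have $\ell\geq 1$. Tubing $f$ to the exceptional
sphere of one summand gives a $(-1)$-sphere in $M$ which meets $S$ once. This proves (2).

By van Kampen's theorem, $\pi_1(M_\varrho)$ is a quotient of $\pi_1(M_{\varrho'})$. Under the
further hypotheses, the two manifolds in (1) are therefore simply connected and non-spin, with
the same Euler characteristic and signature. They are homeomorphic by Freedman's theorem.
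A symplectic connected sum of copies of $\CP$ and $\CPb$ has $b_2^+=1$ (\cite{GS}, Theorem
10.1.14), so it is rational. The last assertion now follows from the inequality in Theorem
\ref{general}. $\square$

\begin{rem}
If $M=M_{\varrho_{i-1}}$ is not ruled, the $i$-th condition in (2) is homological: it holds if
and only if $S_i\cdot E_j=\pm 1$ for some $j$. Necessity follows from (B). If the condition
fails, the pair $(Y,S)$ in the proof above is final, and it has no negative sphere by Lemma
\ref{ruled}. By Lemma \ref{cone} each exceptional class $E$ of $Y$ then satisfies
$E\cdot S\geq 2$. The other $\ell$ exceptional classes of $M$ are orthogonal to $S$.
\end{rem}

\section{Examples}

We illustrate the criterion, beginning with the setting of \cite{EG}.

\begin{exmp}
Suppose that $M_\varrho$ is a fiber sum of two non-trivial fibrations. It is minimal by Usher's
theorem \cite{usher}, so it has no smooth $(-1)$-sphere \cite{li1}, and (2) fails for $i=1$.
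It is not rational, by (\ref{negative}). Thus Theorem \ref{lantern} contains Theorem 4.1 of
\cite{EG}, and the assumption $\chi+\sigma\geq 2$ made there is not needed.
\end{exmp}

\begin{exmp}
In Example 5.3 of \cite{EG}, four lantern substitutions are applied to a genus $2$ fibration on
$\CP\#13\CPb$. The manifold $M_{\varrho_i}$ has $K^2=i-4$. By (\ref{negative}), $M_{\varrho_4}$ is
not ruled (cf. \cite{JYP}), so (1) fails without any fiber sum. On the other hand, a non-ruled
fibration of genus $2$ has at most two exceptional classes \cite{sato}, and so has $K^2\geq-2$.
Hence $M_{\varrho_1}$ is ruled, and the first substitution is an ordinary blowdown.
Both alternatives thus occur in one sequence of substitutions.
\end{exmp}

\begin{exmp}
Let $S\subset X=E(n)\#\CPb$ be the $(-4)$-sphere obtained by blowing up the node of a fishtail
fiber, so that $X_S\cong E(n)_2$ \cite{FS}. For $n\geq 2$ the only exceptional class meets $S$
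twice, and the pair is of type III. Here $\mu(X)=(0,2n-3)$ and $\mu(X_S)=(0,4n-5)$, so the second
entry of $\mu$ cannot be dispensed with. For $n=1$ a section is a $(-1)$-sphere meeting $S$ once.
This accounts for the exception noted in Remark 4.2 of \cite{EG}.
\end{exmp}

\begin{exmp}
Let $\Gamma$ be the chain $[p+2,2,\ldots,2]$ of length $p-1\geq 2$, and $e$ a symplectic
$(-1)$-sphere which meets it positively in one point of an end sphere. The move is a flip
(\cite{urzua}, Proposition 2.15). If $e$ meets the first sphere, the new chain is
$[p+1,2,\ldots,2]$, of length $p-2$. If $e$ meets the last sphere, then $\Gamma^+=\emptyset$.
In the latter case the pair is not of type III, and $X\cong X_\Gamma\#(p-1)\CPb$.
\end{exmp}

\section{Other relations}

Theorem \ref{general} applies to every substitution which rationally blows down a Wahl chain
made of fiber components, since such a chain is symplectic by \cite{gompf2}. This includes the
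daisy substitutions of Endo, Mark and Van Horn-Morris \cite{EMV}, which realize the chains
$[p+2,2,\ldots,2]$. Substitutions of different kinds may be mixed in one sequence.

One may also replace a symplectic copy of the minimal resolution of a quotient singularity by any
of its Milnor fibers. By \cite{KSB} and \cite{BC}, this amounts to blowing up nodes of the
configuration and then rationally blowing down disjoint Wahl chains. Such a surgery therefore
never lowers $\mu$ or $\kappa$, and Theorem \ref{mmp} decides whether it changes $\mu$.

Some relations in \cite{EMV} blow down star-shaped plumbings whose singularities are not quotient
singularities. Our results do not cover these, because we have no analogue of Proposition
\ref{move} for them.

\begin{prob}
Does $\mu(X')\geq\mu(X)$ hold whenever $X'$ is obtained from $X$ by replacing a negative definite
symplectic plumbing of spheres with a symplectic rational ball?
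\end{prob}

\begin{thebibliography}{99}

\bibitem{BH} R. \.{I}. Baykur and K. Hayano, {\it Multisections of Lefschetz fibrations and
topology of symplectic $4$-manifolds}, Geom. Topol. {\bf 20} (2016), 2335--2395.

\bibitem{BC} K. Behnke and J. A. Christophersen, {\it M-resolutions and deformations of quotient
singularities}, Amer. J. Math. {\bf 116} (1994), 881--903.

\bibitem{CPS} H. Choi, H. Park and D. Shin, {\it Symplectic fillings of quotient surface
singularities and minimal model program}, arXiv:1811.07373.

\bibitem{D1} J. G. Dorfmeister, {\it Minimality of symplectic fiber sums along spheres},
arXiv:1005.0981.

\bibitem{D2} J. G. Dorfmeister, {\it Kodaira dimension of fiber sums along spheres},
arXiv:1008.4447.

\bibitem{EG} H. Endo and Y. Z. Gurtas, {\it Lantern relations and rational blowdowns},
arXiv:0808.0386.

\bibitem{EMV} H. Endo, T. E. Mark and J. Van Horn-Morris, {\it Monodromy substitutions and
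rational blowdowns}, J. Topol. {\bf 4} (2011), 227--253.

\bibitem{EU} J. D. Evans and G. Urz\'ua, {\it Antiflips, mutations, and unbounded symplectic
embeddings of rational homology balls}, arXiv:1807.06073.

\bibitem{FS} R. Fintushel and R. J. Stern, {\it Rational blowdowns of smooth $4$-manifolds},
J. Differential Geom. {\bf 46} (1997), 181--235.

\bibitem{GM} D. Gay and T. E. Mark, {\it Convex plumbings and Lefschetz fibrations},
J. Symplectic Geom. {\bf 11} (2013), 363--375.

\bibitem{gompf1} R. E. Gompf, {\it A new construction of symplectic manifolds},
Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{gompf2} R. E. Gompf, {\it Locally holomorphic maps yield symplectic structures},
Comm. Anal. Geom. {\bf 13} (2005), 511--525.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, {\it $4$-manifolds and Kirby calculus},
Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, {\it Flipping surfaces},
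J. Algebraic Geom. {\bf 26} (2017), 279--345.

\bibitem{KM92} J. Koll\'ar and S. Mori, {\it Classification of three-dimensional flips},
J. Amer. Math. Soc. {\bf 5} (1992), 533--703.

\bibitem{KM98} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem{KSB} J. Koll\'ar and N. I. Shepherd-Barron, {\it Threefolds and deformations of surface
singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{li1} T.-J. Li, {\it Smoothly embedded spheres in symplectic $4$-manifolds},
Proc. Amer. Math. Soc. {\bf 127} (1999), 609--613.

\bibitem{li2} T.-J. Li, {\it Symplectic $4$-manifolds with Kodaira dimension zero},
J. Differential Geom. {\bf 74} (2006), 321--352.

\bibitem{LL} T.-J. Li and A.-K. Liu, {\it Uniqueness of symplectic canonical class, surface cone
and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. {\bf 58} (2001),
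331--370; arXiv:math/0012048.

\bibitem{LU} T.-J. Li and M. Usher, {\it Symplectic forms and surfaces of negative square},
J. Symplectic Geom. {\bf 4} (2006), 71--91.

\bibitem{liu} A.-K. Liu, {\it Some new applications of general wall crossing formula, Gompf's
conjecture and its applications}, Math. Res. Lett. {\bf 3} (1996), 569--585.

\bibitem{mcduff} D. McDuff, {\it The structure of rational and ruled symplectic $4$-manifolds},
J. Amer. Math. Soc. {\bf 3} (1990), 679--712.

\bibitem{MO} D. McDuff and E. Opshtein, {\it Nongeneric $J$-holomorphic curves and singular
inflation}, Algebr. Geom. Topol. {\bf 15} (2015), 231--286.

\bibitem{mich} M. Michalogiorgaki, {\it Rational blow-down along Wahl type plumbing trees of
spheres}, arXiv:math/0607608.

\bibitem{PS} H. Park and D. Shin, {\it Symplectic rational blow-ups on rational $4$-manifolds},
arXiv:2111.07501.

\bibitem{park} J. Park, {\it Seiberg-Witten invariants of generalised rational blow-downs},
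Bull. Austral. Math. Soc. {\bf 56} (1997), 363--384.

\bibitem{JYP} J.-Y. Park, {\it Unique fiber sum decomposability of genus $2$ Lefschetz
fibrations}, arXiv:1507.04041.

\bibitem{sato} Y. Sato, {\it Canonical classes and the geography of nonminimal Lefschetz
fibrations over $S^2$}, Pacific J. Math. {\bf 262} (2013), 191--226.

\bibitem{suvaina} I. Suvaina, {\it The Yamabe invariant of a class of symplectic manifolds},
arXiv:1410.1236.

\bibitem{symington} M. Symington, {\it Generalized symplectic rational blowdowns},
Algebr. Geom. Topol. {\bf 1} (2001), 503--518.

\bibitem{taubes1} C. H. Taubes, {\it More constraints on symplectic forms from Seiberg-Witten
invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.

\bibitem{taubes2} C. H. Taubes, {\it SW $\Rightarrow$ Gr: from the Seiberg-Witten equations to
pseudo-holomorphic curves}, J. Amer. Math. Soc. {\bf 9} (1996), 845--918.

\bibitem{urzua} G. Urz\'ua, {\it Identifying neighbors of stable surfaces}, arXiv:1310.4353.

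\bibitem{usher} M. Usher, {\it Minimality and symplectic sums},
Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem{zhang} W. Zhang, {\it The curve cone of almost complex $4$-manifolds},
arXiv:1501.06744.

\end{thebibliography}

\end{document}
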